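# A bijective proof of disagreement percolation for hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofer-Temmel proved that two hard-sphere processes with different boundary conditions can be placed inside one Poisson process, with intensity equal to their activity, so that every disagreement is connected to the boundary. Uniqueness of the Gibbs measure and exponential decay of correlations follow below the percolation threshold. We give a short elementary proof. We colour a Poisson process with three colours and apply two explicit permutations to the finite set of legal colourings. The only fact about point processes needed for the coupling is that independently colouring a Poisson process splits it into independent Poisson processes.

## 1. The theorem and earlier proofs

### Statement

Fix a dimension $d\ge1$, a distance $R\ge0$ and an activity $\lambda\ge0$. A *configuration* is a locally finite subset of $\mathbb R^d$. Two distinct points are *adjacent* if their distance is at most $R$. A configuration $X$ is *$C$-admissible* if no point of $X$ is adjacent to a point of $X\cup C$.

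Let $B$ be a bounded Borel set and $C\subseteq B^c$ a configuration. The *hard-sphere model* $\mu_B^C$ is the law of a Poisson process of intensity $\lambda$ on $B$, conditioned to be $C$-admissible.

We write "$A\leftrightarrow A'$ in $X$" if there is a finite path from a point of $A$ to a point of $A'$ whose steps have length at most $R$ and whose intermediate points lie in $X$.

**Theorem 1.** *For every bounded Borel set $B$ and all configurations $C_1,C_2\subseteq B^c$, there are random configurations $\xi^1,\xi^2,\xi^3$ such that:*

1. *$\xi^1\sim\mu_B^{C_1}$, $\xi^2\sim\mu_B^{C_2}$, and $\xi^3$ is a Poisson process of intensity $\lambda$ on $B$;*
2. *$\xi^1\cup\xi^2\subseteq\xi^3$;*
3. *every $x\in\xi^1\triangle\xi^2$ satisfies $x\leftrightarrow C_1\triangle C_2$ in $\xi^1\triangle\xi^2$.*

*Their joint law is measurable in $(C_1,C_2)$.*

Let $p(A,A')$ be the probability that $A\leftrightarrow A'$ in a Poisson process of intensity $\lambda$ on $\mathbb R^d$. Let $\lambda_b(d)$ be the critical intensity for this process to have an infinite cluster of adjacent points. For $\lambda<\lambda_b(d)$ there are $K\ge1$ and $\kappa>0$ such that

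$$
p(A,A')\le Ke^{-\kappa\operatorname{dist}(A,A')}\qquad\text{whenever }\operatorname{diam}A\le1. \tag{1}
$$

This standard fact concerns only the Poisson process, and the original paper [10] also quotes it (from [13]). It follows from the exponential tail of the subcritical cluster radius [17, Theorem 3.1], by covering the $R$-neighbourhood of $A$ with a bounded number of balls of radius $R$. For $d=1$ or $R=0$ it is elementary, and $\lambda_b=\infty$.

Write $\mathcal F_A$ for the events that depend only on the configuration in $A$.

**Theorem 2.** *Let $\lambda<\lambda_b(d)$, and let $K,\kappa$ be as in (1). There is exactly one Gibbs measure $\nu$. For bounded Borel sets $A\subseteq B$ and $A'$ with $\operatorname{diam}A\le1$, configurations $C\subseteq B^c$, and events $E\in\mathcal F_A$, $F\in\mathcal F_{A'}$,*

$$
|\mu_B^{C}(E)-\mu_B^{C\cup\{x\}}(E)|\le Ke^{-\kappa\operatorname{dist}(A,x)}\qquad(x\notin B\cup C), \tag{2}
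$$

$$
|\mu_B^{C}(E)-\nu(E)|\le Ke^{-\kappa\operatorname{dist}(A,B^c)}, \tag{3}
$$

$$
|\nu(E\cap F)-\nu(E)\nu(F)|\le Ke^{-\kappa\operatorname{dist}(A,A')}. \tag{4}
$$

*The reduced pair correlation function satisfies $|\rho(x,y)|\le Ke^{-\kappa|x-y|}$.*

The definitions of Gibbs measure and of $\rho$ are recalled in Section 4. Together, the two theorems give the main theorem of Hofer-Temmel [10, Theorem 3.4] and his pair correlation bound [10, Theorem 3.5], with the same constants.

### Earlier proofs

Disagreement percolation on graphs is due to van den Berg [1], van den Berg and Maes [2], and van den Berg and Steif [3]. The simplest version takes two independent samples and swaps them on clusters of disagreement. In the continuum, the union of two independent samples is compared with a Poisson process of intensity $2\lambda$, so this argument reaches only $\lambda_b/2$ [10, Section 3.5].

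All the constructions at intensity $\lambda$ that I know have two stages. They first realise a Gibbs process as a thinning of a Poisson process. They then apply this thinning repeatedly, in random layers growing from the boundary and with random boundary conditions.

- Hofer-Temmel [10] orders $\mathbb R^d$, obtains thinning probabilities by differentiating a free energy along this order, and verifies them through an integral equation. Hofer-Temmel and Houdebert [11] extend this to Gibbs ball models.
- Last and Otto [12] treat general spaces and close a gap that they identify in [10, 11]. They prove the thinning by Lebesgue–Stieltjes calculus and check the marginals using the spatial Markov property for stopping sets. Current work such as [9] builds on this framework.
- The shortest account I know is Dereudre's [5, Section 2.7]. It imports the first stage from the Georgii–Küneth domination theorem [7] and Strassen's theorem, and then carries out the layer construction.

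These later works cover many interactions besides hard spheres. Other methods now give larger regions of uniqueness [14, 8]. In the plane, Göbel et al. [8] reach $\lambda\pi R^2\approx7.56$, whereas simulations give $\lambda_b\pi R^2\approx4.51$. Those methods do not produce the coupling of Theorem 1, which exists at every activity.

### What is new

The contribution of this paper is the proof of Theorem 1, which uses neither stage. All the randomness is drawn once, and the rest is a bijection of a finite set. The proof needs no thinning probabilities, partition functions, stopping sets or conditional Gibbs laws. It does not assume that the Poisson process dominates the hard-sphere model, since this comes out of the construction.

Three ideas are borrowed.

- The swap comes from [1, 3].
- Exploring next to known disagreements first comes from [2].
- The "advance" move below is a three-colour version of toggling, introduced by Cameron and Fon-Der-Flaass (see Striker [16]). With one non-zero colour, our lemma becomes a case of the Erdős–Herzog–Schönheim theorem [6]: a finite family of sets closed under taking subsets has a permutation sending each member to a disjoint member. We do not use that theorem.

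## 2. A lemma on finite colourings

Fix $B,C_1,C_2$ and a finite set $V\subseteq B$. For a colouring $c:V\to\{0,1,2\}$, let $c_i$ be the set of points of colour $i$. Call $c$ *legal* if $c_1$ is $C_1$-admissible and $c_2$ is $C_2$-admissible. There is no condition on $c_0$. Let $L(V)$ be the finite set of legal colourings, and put

$$
D(c)=\{v\in c_1\cup c_2:\ v\leftrightarrow C_1\cup C_2\text{ in }c_1\cup c_2\}.
$$

**Lemma.** *There is a permutation $T$ of $L(V)$ such that, for every $c\in L(V)$, the colouring $t=T(c)$ satisfies*

$$
t_1\cup D(t)\subseteq c_0 .
$$

**Proof.** Given a legal colouring, call a colour *available* at $v$ if giving it to $v$, and changing nothing else, yields a legal colouring. The available colours include $0$ and the current colour of $v$. They depend only on the colours of the other points.

To *advance* $v$, move its colour to the next available one in the cyclic order $0\to1\to2\to0$. If only $0$ is available, nothing changes. For each $v$, advancing $v$ is a permutation of $L(V)$. Also:

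$(\ast)$ If an advance gives $v$ its smallest available non-zero colour, then $v$ had colour $0$.

*Definition of $T$.* Starting from $c$, visit each point of $V$ once and advance it. Call an unvisited point of $V$ *urgent* if it is adjacent to a point of $C_1\cup C_2$, or to a visited point that now has a non-zero colour. At each step, visit the lexicographically first urgent point. If there is none, visit the lexicographically first unvisited point. Let $t=T(c)$ be the final colouring. Each $v$ has colour $c(v)$ until its visit and colour $t(v)$ afterwards.

*$T$ is a permutation.* The next point to be visited depends only on which points have been visited and on their colours, which are already those of $t$. By induction, $t$ determines the order of the visits. Undoing the advances in reverse order recovers $c$. So $T$ is injective, and $L(V)$ is finite.

*The inclusion.* By $(\ast)$, we have $t_1\subseteq c_0$.

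An urgent point has a neighbour that excludes one of the colours $1,2$, so at most one non-zero colour is available there. By $(\ast)$, it therefore suffices to show that every point of $D(t)$ is urgent when visited.

Consider the first moment at which no point is urgent. All points visited before then were urgent when visited. Suppose some point of $D(t)$ is still unvisited, and take a path to it from $C_1\cup C_2$ through $t_1\cup t_2$. The first unvisited point of $V$ on this path is urgent, a contradiction. ∎

*Example.* Let $V=\{a,b\}$ and $C_1=\emptyset$. Suppose that $a$ is adjacent to $b$, and that only $a$ is adjacent to $C_2$. Writing a colouring as $c(a)c(b)$, the map $T$ has the two cycles $00\to12\to00$ and $01\to02\to10\to01$.

## 3. Proof of Theorem 1

**The random colouring.** Take a Poisson process $V$ of intensity $3\lambda$ on $B$. Colour its points independently and uniformly with $0,1,2$. Condition on the colouring $c$ being legal, which has positive probability because $V$ may be empty. The conditioned pair $(V,c)$ has two properties.

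- **(a)** The set $c_0$ is Poisson of intensity $\lambda$, and $c_i\sim\mu_B^{C_i}$ for $i=1,2$. Indeed, before conditioning the three colour classes are independent Poisson processes of intensity $\lambda$. Legality consists of one condition on $c_1$ and a separate condition on $c_2$.
- **(b)** Given $V$, the colouring $c$ is uniform on $L(V)$. Indeed, before conditioning all colourings of $V$ are equally likely.

**The swap.** For $t\in L(V)$, let $S(t)$ be obtained by exchanging colours $1$ and $2$ outside $D(t)$. A point of $(t_1\cup t_2)\setminus D(t)$ has no neighbour in $C_1\cup C_2\cup D(t)$, so $S(t)$ is legal. The swap preserves $t_1\cup t_2$, and hence $D(t)$. Thus $S$ is an involution of $L(V)$.

**The coupling.** Put $t=T(c)$ and $s=S(t)$, and define

$$
\xi^1=t_1,\qquad \xi^2=s_2,\qquad \xi^3=c_0 .
$$

Permutations preserve the uniform distribution. So by (b), both $(V,t)$ and $(V,s)$ have the same law as $(V,c)$. Property 1 now follows from (a).

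Outside $D(t)$, the sets $t_1$ and $s_2$ coincide. Each point of $D(t)$ belongs to exactly one of them. Hence

$$
\xi^1\cup\xi^2=t_1\cup D(t),\qquad \xi^1\triangle\xi^2=D(t).
$$

The first identity and the Lemma give property 2.

By definition, each point of $D(t)$ is joined to $C_1\cup C_2$ by a path through $t_1\cup t_2$. All intermediate points of this path lie in $D(t)$. The path cannot end in $C_1\cap C_2$, because no point of colour $1$ or $2$ is adjacent to that set. This gives property 3.

**Measurability.** List $V$ lexicographically. Then $L(V)$, $T$ and $S$ depend only on the finite table recording which points of $V$ are adjacent to each other, to $C_1$, and to $C_2$. So legality and the triple $(\xi^1,\xi^2,\xi^3)$ are measurable functions of $(V,c,C_1,C_2)$. The law of $(V,c)$ before conditioning does not depend on $(C_1,C_2)$. By Fubini's theorem, the law of the triple is measurable in $(C_1,C_2)$. ∎

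## 4. Proof of Theorem 2

This is the standard deduction, as in [2, 10], and is included for completeness.

In [10], a Gibbs measure is a weak limit of measures $\mu_{B_n}^{C_n}$, where the sets $B_n$ increase and eventually contain every bounded set. The other usual definition asks for the DLR equations: for each bounded $B$, the conditional law of $\xi\cap B$ given $\xi\setminus B$ is $\mu_B^{\xi\setminus B}$. We treat both definitions.

**Changing the boundary condition.** Let $A\subseteq B$ and $E\in\mathcal F_A$. If exactly one of $\xi^1,\xi^2$ lies in $E$, then $A$ contains a point of $\xi^1\triangle\xi^2$. By Theorem 1, $A\leftrightarrow C_1\triangle C_2$ in $\xi^3$. Therefore

$$
|\mu_B^{C_1}(E)-\mu_B^{C_2}(E)|\le p(A,C_1\triangle C_2)\le p(A,B^c). \tag{5}
$$

The first inequality and (1) give (2).

**Existence, uniqueness and (3).** Let $B\subseteq B'$. A Poisson process is independent on disjoint sets. Hence under $\mu_{B'}^{C'}$, the conditional law of $\xi\cap B$ given $\xi\setminus B$ is $\mu_B^{C'\cup(\xi\setminus B)}$. Averaging (5) gives

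$$
|\mu_B^{C}(E)-\mu_{B'}^{C'}(E)|\le p(A,B^c)\qquad(E\in\mathcal F_A). \tag{6}
$$

Every bounded $A$ is a finite union of sets of diameter at most $1$. So by (1), the right side tends to $0$ as $B$ exhausts $\mathbb R^d$.

It follows that the laws of $\xi\cap A$ under $\mu_{B_n}^{C_n}$ converge in total variation, to a limit that does not depend on the sequence $(B_n,C_n)$. These limits are consistent in $A$, so they define a point process law $\nu$. It is the weak limit of every such sequence. Letting $B'$ exhaust $\mathbb R^d$ in (6) and applying (1) gives (3).

The conditional laws above depend only on the configuration within distance $R$ of $B$. They therefore pass to the local total variation limit, and $\nu$ satisfies the DLR equations. Conversely, any solution of the DLR equations can replace $\mu_{B'}^{C'}$ in the derivation of (6), and so equals $\nu$.

**Separated events.** Let $r=\operatorname{dist}(A,A')$. If $r=0$, then (4) holds because $K\ge1$. Otherwise take $B=\{z:\operatorname{dist}(z,A)<r\}$, which is disjoint from $A'$. By the DLR equations and (3),

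$$
|\nu(E\cap F)-\nu(E)\nu(F)|
=\Big|\int_F\big(\mu_B^{\xi\setminus B}(E)-\nu(E)\big)\,\nu(d\xi)\Big|
\le Ke^{-\kappa r}.
$$

**Pair correlation.** As in [10], $\rho$ is the density of the second factorial cumulant measure of $\nu$ with respect to $\lambda^2\,dx\,dy$. Let $E_x$ be the event that no point lies within distance $R$ of $x$. By the Georgii–Nguyen–Zessin formula [15], the first two correlation functions of $\nu$ are $\lambda\nu(E_x)$ and $\lambda^2\mathbf 1_{\{|x-y|>R\}}\nu(E_x\cap E_y)$. Thus

$$
\rho(x,y)=\mathbf 1_{\{|x-y|>R\}}\,\nu(E_x\cap E_y)-\nu(E_x)\nu(E_y).
$$

By (1), it suffices to show that $|\rho(x,y)|\le p(\{x\},\{y\})$. If $|x-y|\le R$, the right side is $1$ and there is nothing to prove.

Otherwise, apply Theorem 1 with $B=[-n,n]^d\setminus\{y\}$, $C_1=\emptyset$ and $C_2=\{y\}$. The laws of $\xi^1$ and $\xi^2$ are $\mu_n=\mu_{[-n,n]^d}^{\emptyset}$ and $\mu_n(\,\cdot\mid E_y)$. If exactly one of $\xi^1,\xi^2$ lies in $E_x$, then a disagreement lies within distance $R$ of $x$, so $x\leftrightarrow y$ in $\xi^3$. Hence

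$$
|\mu_n(E_x\mid E_y)-\mu_n(E_x)|\le p(\{x\},\{y\}).
$$

Multiply the left side by $\mu_n(E_y)\le1$ and let $n\to\infty$. ∎

## 5. A remark on repulsive pair potentials

Sections 2 and 3 use only that adjacency is a symmetric relation, so adjacency may be random. Let $u\ge0$ be a pair potential. Before conditioning, declare each pair $\{x,y\}$ with $x\in V$ and $y\in V\cup C_1\cup C_2$ adjacent, independently, with probability $1-e^{-u(x,y)}$.

Conditioning on legality now weights $c_1$ and $c_2$ by their Boltzmann factors, so they are Gibbs processes for $u$. It does not affect $c_0$ or the edges from $c_0$ to $c_0\cup C_1\cup C_2$. Property (b) holds given $V$ and the edges. The same proof therefore gives properties 1–3 for $u$, with paths taken along the edges of the random connection model on $\xi^3$. Betsch and Last [4] obtained their uniqueness criterion by comparing with this model through an approximation argument.
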